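# $V$-fold penalization revisited: an elementary proof of the oracle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arlot (2008) proved that $V$-fold penalties select among regressograms as well as the oracle, up to a factor $1+o(1)$, with a random design and a heteroscedastic noise. We give a short proof of this theorem, under the same assumptions and with the same probability bound. It uses only Bernstein's inequality and the bounded differences inequality. Inverses of cell counts are never integrated, and models are not sorted into ranges of dimension. The remainder term is explicit, and for the usual resampling weights it is uniform over $2\le V\le n$. The suboptimality of $V$-fold cross-validation follows from the same estimate.

## 1. Introduction

A model can be selected by adding a penalty to its empirical risk, as with Mallows' $C_p$ [12], or by splitting the data, as with $V$-fold cross-validation (VFCV, Geisser [9]). The $V$-fold penalties of Arlot [2] combine the two ideas. They are a subsampling version of Efron's bootstrap penalty [8], and they extend Burman's corrected VFCV [7]. The main result of [2], its Thm. 2, is a pathwise oracle inequality with leading constant $1+o(1)$ for these penalties in histogram regression. Its Thm. 1 shows that VFCV with a fixed $V$ has no such property.

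The proof in [2] concentrates the loss of each regressogram around its expectation. This requires inverse moments of binomial variables, and a concentration inequality for inverses of multinomial variables based on negative association. The proof also uses moment inequalities for U-statistics and a reduction to exchangeable weights. Several of these tools are proved in the thesis [1]. Small, intermediate and large models are then treated separately.

Later work has widened the scope of the result. Arlot [3] considered exchangeable weights, including the leave-one-out. Navarro and Saumard [13] treated strongly localized bases, through general concentration results for excess risks. In density estimation, Arlot and Lerasle [4] obtained bounds that are uniform in $V$.

Our aim is to prove the original theorem with much less. Three observations suffice.

- The true estimation error needs no concentration inequality of its own. It has the same terms as the empirical one, reweighted by the ratios of expected to observed cell counts.
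- The resulting lower bound on the loss is an *increasing* function of a deterministic risk. It therefore disposes of the large models, although their counts do not concentrate.
- The penalty is an explicit sum of squares. One elementary lemma controls both the penalty and the empirical estimation error.

Sect. 2 gives our estimate of the loss (Prop. 1) and its consequence for VFCV (Thm. 1). In Sect. 3, we compute the penalty (Prop. 2) and state the main result (Thm. 2). Sect. 4 compares the argument with earlier ones. Probabilistic tools are in App. A and proofs in App. B. No result of [1, 2] is used.

## 2. Performance of regressograms and of $V$-fold cross-validation

### 2.1. General framework

We observe $n\geq 2$ i.i.d. pairs $(X_i,Y_i)\in\mathcal X\times\mathbb R$, with law $P$ and empirical measure $P_n$. Put $s(X)=\mathbb E[Y\mid X]$ and $\sigma^2(X)=\operatorname{Var}(Y\mid X)$. The contrast is $\gamma(t,(x,y))=(t(x)-y)^2$, and the excess loss of a predictor $t$ is
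$$\ell(t)=P\gamma(t)-P\gamma(s)=\mathbb E\,(t(X)-s(X))^2 .$$

Each model $S_m$, $m\in\mathcal M_n$, consists of the functions that are constant on the cells of a partition $(I_\lambda)_{\lambda\in\Lambda_m}$ of $\mathcal X$. Let $D_m=\operatorname{Card}\Lambda_m$ and
$$p_\lambda=P(X\in I_\lambda),\quad \beta_\lambda=\mathbb E[Y\mid X\in I_\lambda],\quad \sigma_\lambda^2=\operatorname{Var}(Y\mid X\in I_\lambda),\quad N_\lambda=\operatorname{Card}\{i: X_i\in I_\lambda\}.$$
On $I_\lambda$, the projection $s_m$ equals $\beta_\lambda$, and the regressogram $\widehat s_m$ equals the mean $\widehat\beta_\lambda$ of the $Y_i$ such that $X_i\in I_\lambda$. As in [2], we set $\ell(\widehat s_m)=+\infty$ when some cell is empty.

The following assumptions are in force throughout.

- **(Ab)** $|Y|\le A$ a.s.
- **(An)** $\sigma(X)\ge\sigma_{\min}>0$ a.s.
- **(Ar)** $D_m\min_{\lambda\in\Lambda_m} p_\lambda\ge c_{\mathrm r}>0$ for every $m\in\mathcal M_n$.
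- **(P1)** $\operatorname{Card}\mathcal M_n\le c_{\mathcal M}n^{\alpha_{\mathcal M}}$, with $\alpha_{\mathcal M}\geq 0$.

In particular, $\sigma_{\min}^2\le\sigma_\lambda^2\le A^2$.

### 2.2. The loss of a regressogram

Every random quantity will be compared with the deterministic risk
$$R_m=b_m+v_m,\qquad b_m=\ell(s_m),\qquad v_m=\frac1n\sum_{\lambda\in\Lambda_m}\sigma_\lambda^2 .$$
Let $m^\star$ minimize $R_m$ over $\mathcal M_n$, and put $R_\star=R_{m^\star}$. Errors are measured by
$$\theta=\sqrt{\frac{x}{nR_\star}}+\sqrt{xR_\star},\qquad\text{where } x=(\alpha_{\mathcal M}+3)\ln n .$$

**Proposition 1.** *Let $a\ge1$. There is a constant $L$, depending only on $a$ and on the constants in the assumptions, with the following property. If $\theta\le1/L$, then with probability at least $1-Ln^{-2}$, for all $m\in\mathcal M_n$:*

*(i) $\ell(\widehat s_m)\ge(1-L\theta)\min\{R_m,aR_\star\}$;*

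*(ii) if $R_m\le aR_\star$, then $\min_\lambda N_\lambda\ge 1/(L\theta)$ and $\ell(\widehat s_m)\le(1+L\theta)R_m$.*

No upper bound on $D_m$ is required in (i).

### 2.3. Suboptimality of VFCV

Given blocks $(B_j)_{1\le j\le V}$ partitioning $\{1,\dots,n\}$, let $P_n^{(j)}$ be the empirical measure of $B_j$. Let $\widehat s_m^{(-j)}$ be the regressogram built from the data outside $B_j$, with values $\widehat\beta_\lambda^{(-j)}$. VFCV selects a minimizer $\widehat m_{\mathrm{VFCV}}$ of $V^{-1}\sum_jP_n^{(j)}\gamma(\widehat s_m^{(-j)})$ among the models for which these $V$ estimators are defined.

**Theorem 1.** *Let $X$ be uniform on $[0,1]$, $s(X)=X$, $\sigma(X)=\sigma>0$ and $|Y|\le A$. Let $S_m$, $1\le m\le n$, be the regular histograms with $m$ cells. Take deterministic blocks with $|\operatorname{Card}B_j-n/V|<1$, and put $\rho=V/(V-1)$. For some $K=K(\sigma,A,V)$, with probability at least $1-Kn^{-2}$,*
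$$\left|\frac{\ell(\widehat s_{\widehat m_{\mathrm{VFCV}}})}{\inf_m\ell(\widehat s_m)}-\frac{\rho^{2/3}+2\rho^{-1/3}}3\right|\le K(\ln n)^{1/4}n^{-1/12}.$$

The limit is larger than $1$ and decreases with $V$, so this contains Thm. 1 of [2]. The value $1+\frac{2^{2/3}}3(1-\rho^{-1/3})^2$ given there is a lower bound on the limit.

## 3. $V$-fold penalties

### 3.1. Definition

We recall Algorithm 2 of [2]. Let $2\le V\le n$ and $\eta\ge1$.

1. Keep the models of $\widehat{\mathcal M}_n=\{m\in\mathcal M_n:\min_\lambda N_\lambda\ge3\}$.
2. Choose a constant $C$ satisfying **(P3)**: $\overline C:=C/(V-1)\in[1,\eta]$.
3. For each $m\in\widehat{\mathcal M}_n$, choose blocks $(B_j)_{1\le j\le V}$ such that the counts $N_{\lambda j}=\operatorname{Card}\{i\in B_j:X_i\in I_\lambda\}$ satisfy $|N_{\lambda j}-N_\lambda/V|<1$ for all $\lambda,j$.
4. Compute
$$\operatorname{pen}(m)=\frac CV\sum_{j=1}^V\Big[P_n\gamma(\widehat s_m^{(-j)})-\frac1{\nu_j}\sum_{i\notin B_j}\gamma\big(\widehat s_m^{(-j)},(X_i,Y_i)\big)\Big].$$
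5. Select $\widehat m$ minimizing $P_n\gamma(\widehat s_m)+\operatorname{pen}(m)$ over $\widehat{\mathcal M}_n$. If this set is empty, put $\widehat s_{\widehat m}=0$.

As in the proofs of [2], the blocks depend on the data only through the *labels* $(\mathbf 1_{X_i\in I_\lambda})_{i,\lambda}$. Independent randomization is allowed. We write $\mathbb E^\Lambda$ for expectation given the labels and the blocks.

**Remark 1** (About the normalization). Two choices of $\nu_j$ appear in [2]. The resampling weights $\frac V{V-1}\mathbf 1_{i\notin B_j}$, used in its computations, give $\nu_j=\overline n:=n(V-1)/V$. We denote this penalty by $\operatorname{pen}^W$. The empirical measure of the training set, used in its displayed algorithm, gives $\nu_j=n_j:=n-\operatorname{Card}B_j$. We denote this penalty by $\operatorname{pen}^E$. They coincide when the blocks have equal sizes, which step 3 does not guarantee. We treat both.

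Put $M_{\lambda j}=N_\lambda-N_{\lambda j}$. Since $N_{\lambda j}\le\lceil N_\lambda/2\rceil\le 2N_\lambda/3$, steps 1 and 3 give
$$M_{\lambda j}\ge\frac{N_\lambda}3\qquad\text{and}\qquad\Big|M_{\lambda j}-\frac{V-1}VN_\lambda\Big|<1. \tag{1}$$

### 3.2. Expectations

**Proposition 2.** *For every $m\in\widehat{\mathcal M}_n$,*
$$\operatorname{pen}^W(m)=\frac{\overline C}n\sum_{\lambda\in\Lambda_m}\sum_{j=1}^V\Big(\frac{V-1}VN_\lambda+M_{\lambda j}\Big)\big(\widehat\beta^{(-j)}_\lambda-\widehat\beta_\lambda\big)^2, \tag{2}$$
$$\mathbb E^\Lambda[\operatorname{pen}^W(m)]=\frac{\overline C}n\sum_{\lambda\in\Lambda_m} w_\lambda\sigma_\lambda^2\qquad\text{with}\qquad 2\le w_\lambda\le2+\frac3{N_\lambda}. \tag{3}$$

The bound $w_\lambda\geq2$ holds however small the counts are. Thus, in conditional expectation, no model is underpenalized.

### 3.3. Oracle inequalities and asymptotic optimality

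The two remaining assumptions of [2] are the following.

- **(Ap)** $C_{\mathrm b}^-D_m^{-\beta_1}\le b_m\le C_{\mathrm b}^+D_m^{-\beta_2}$ for every $m\in\mathcal M_n$, with $\beta_1\ge\beta_2>0$ and $C_{\mathrm b}^\pm>0$.
- **(P2)** Some $m_0\in\mathcal M_n$ satisfies $\sqrt n\le D_{m_0}\le c_{\mathrm{rich}}\sqrt n$.

**Theorem 2.** *Assume (Ab), (An), (Ar), (P1) and (P3). Let $\widehat m$ be selected with $\operatorname{pen}^W$ or $\operatorname{pen}^E$.*

*(a) There is a constant $L$ such that, if $\theta\le1/L$, then with probability at least $1-Ln^{-2}$,*
$$\ell(\widehat s_{\widehat m})\le(2\eta-1+L\theta)\inf_{m\in\mathcal M_n}\ell(\widehat s_m).$$

*(b) Assume also (Ap) and (P2). Let*
$$0<\delta<\delta_0:=\min\Big\{\frac1{2(1+\beta_1)},\frac{\beta_2}4,\frac14\Big\},\qquad \epsilon_n=\min\{n^{-\delta},(\ln n)^{-1/5}\}.$$
*There is a constant $K$ such that, with probability at least $1-Kn^{-2}$,*
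$$\ell(\widehat s_{\widehat m})\le(2\eta-1+\epsilon_n)\inf_{m\in\mathcal M_n}\ell(\widehat s_m). \tag{4}$$
*Moreover,*
$$\mathbb E\big[\ell(\widehat s_{\widehat m})\big]\le(2\eta-1+\epsilon_n)\,\mathbb E\Big[\inf_{m\in\mathcal M_n}\ell(\widehat s_m)\Big]+\frac{A^2K}{n^2}. \tag{5}$$

*The constants depend only on those in the assumptions, on $\delta$ (for $K$), and on $V$ in the case of $\operatorname{pen}^E$.*

Some comments are in order.

1. Part (b) with $\eta=1$ is Thm. 2 of [2], with an explicit $\delta_0$. The case $\eta>1$ is the extension stated after that theorem.
2. Assumptions (Ap) and (P2) serve only to bound $\theta$.
3. For $\operatorname{pen}^W$, and hence whenever the blocks have equal sizes, the constants are the same for all $V\in\{2,\dots,n\}$. The argument of [2] does not reach $V=n$. We do not claim this uniformity for $\operatorname{pen}^E$ with unequal blocks.

## 4. Discussion

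We keep from [2] the decomposition (8) below, the conditioning on the labels, and the use of Bernstein's inequality for the counts and the bias term. Formula (3) is its Prop. 2, up to the form of the remainder, and we obtain it without exchangeable weights. Closed formulas play a similar role in [4]. The comparison with a deterministic risk satisfying $nR_\star\to\infty$ goes back to Shibata [14] and Li [11]. Lemma 3 is a standard block-diagonal case of the Hanson–Wright inequality [10], and we include its short proof. The proof of Thm. 1 follows the view, present in [2, 13], that VFCV mimics the oracle of a smaller sample.

The main change is Prop. 1. The closeness of the true and empirical estimation errors underlies the slope heuristics [5]. Their ratio is bounded through cell counts in [2] too, in conditional expectation and as a rough bound for large models. We use that comparison pathwise and for all models. Together with monotonicity, it replaces both results on inverse counts and the analysis by ranges of dimension. This step is specific to histograms, so it does not cover the more general models of [13].

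For the penalty analysed in [2], the whole proof of Thm. 2 consists of Lemma 3 and Sect. B.1–B.4. Sect. B.5 deals with the difference between the two normalizations, which [2] does not address.

## Appendix A. Probabilistic tools

### A.1. Two classical inequalities

Let $U_1,U_2,\dots$ be finitely many independent random variables, and let $u>0$.

**Bernstein's inequality** [6, Thm. 2.10]. Suppose the $U_k$ are real and $\sum_k\mathbb E|U_k|^q\le\frac{q!}2vc^{q-2}$ for all integers $q\ge2$. Then, with probability at least $1-2e^{-u}$,
$$\Big|\sum_k(U_k-\mathbb EU_k)\Big|\le\sqrt{2vu}+cu .$$
If $|U_k|\le b$ for all $k$, one may take $c=b/3$ and any $v\ge\sum_k\mathbb EU_k^2$.

**Bounded differences inequality** [6, Thm. 6.2]. Suppose that changing $U_k$ alone changes $F=f(U_1,U_2,\dots)$ by at most $c_k$. Then, with probability at least $1-2e^{-u}$,
$$|F-\mathbb EF|\le\Big(\frac u2\sum_kc_k^2\Big)^{1/2}.$$

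For a fixed predictor $t$ with $|t|\le A$, the function $f=\gamma(t)-\gamma(s)$ satisfies $|f|\le4A^2$ and $Pf^2\le16A^2\ell(t)$. By Bernstein's inequality, with probability at least $1-2e^{-u}$,
$$\big|(P_n-P)(\gamma(t)-\gamma(s))\big|\le\sqrt{\frac{32A^2\ell(t)u}n}+\frac{4A^2u}{3n}. \tag{6}$$

### A.2. Sums of squares

**Lemma 3.** *Let the $\xi_i$ be independent and centered, each with values in an interval of length $2A$. Split them into $D$ disjoint groups, indexed by $\lambda$. Let $G_\lambda=\sum_k\big(\sum_{i}c_{\lambda ki}\xi_i\big)^2$ be a finite sum involving group $\lambda$ only, with $0<w_\lambda:=\sum_{k,i}c_{\lambda ki}^2\le3$. Then, with probability at least $1-2e^{-u}$,*
$$\Big|\sum_\lambda(G_\lambda-\mathbb EG_\lambda)\Big|\le6A^2\big(\sqrt{8Du}+u\big).$$

*Proof.* Let $Z=\sum_ic_i\xi_i$ with $\sum_ic_i^2=1$. The bounded differences inequality gives $\mathbb P(Z^2>2A^2y)\le2e^{-y}$ for all $y>0$. Hence $\mathbb EZ^{2q}\le2\,q!\,(2A^2)^q$.

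Now $G_\lambda/w_\lambda$ is a convex combination of such variables $Z^2$. By Jensen's inequality, $\mathbb EG_\lambda^q\le2\,q!\,(6A^2)^q$. The $G_\lambda$ are independent, so Bernstein's inequality applies with $c=6A^2$ and $v=4Dc^2$. ∎

## Appendix B. Proofs

### B.1. Notations

The letter $L$ stands for a constant with the dependence allowed in the statement being proved. Its value may change at each occurrence. We assume $\theta\le1$, and we take $\theta$ below such a constant whenever needed. By (An), the definition of $\theta$, and $x\ge1$,
$$\frac{D_m}n\le LR_m,\qquad \frac xn\le\theta^2R_m,\qquad R_\star\le xR_\star\le\theta^2. \tag{7}$$

For a given model, put $\xi_i=Y_i-\beta_\lambda$ when $X_i\in I_\lambda$. Given the labels and the blocks, the $\xi_i$ are independent and centered. Each has variance $\sigma_\lambda^2$ and lies in an interval of length $2A$. When no cell is empty, define
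$$p_1(m)=\sum_\lambda p_\lambda(\widehat\beta_\lambda-\beta_\lambda)^2,\qquad p_2(m)=\sum_\lambda\frac{N_\lambda}n(\widehat\beta_\lambda-\beta_\lambda)^2 .$$
Let $\overline\delta(m)=(P_n-P)(\gamma(s_m)-\gamma(s))$. The selected model minimizes $\operatorname{crit}(m):=P_n\gamma(\widehat s_m)-P_n\gamma(s)+\operatorname{pen}(m)$. By Pythagoras' theorem,
$$\ell(\widehat s_m)=b_m+p_1(m),\qquad \operatorname{crit}(m)=b_m+\overline\delta(m)-p_2(m)+\operatorname{pen}(m). \tag{8}$$

### B.2. Proof of Thm. 2

**Part (a), for $\operatorname{pen}^W$.** We work on the event of Lemma 4 below, on which Prop. 1 holds with $a=2\eta$. Let $m\in\widehat{\mathcal M}_n$. By (8) and Lemma 4,
$$\big|\operatorname{crit}(m)-\big(b_m-v_m+\mathbb E^\Lambda[\operatorname{pen}^W(m)]\big)\big|\le L\theta R_m .$$
Together with (3) and (P3), this gives
$$(1-L\theta)R_m\le\operatorname{crit}(m)\le\Big(2\eta-1+\frac{3\eta}{\min_\lambda N_\lambda}+L\theta\Big)R_m. \tag{9}$$

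By Prop. 1(ii), each cell of $m^\star$ contains at least $1/(L\theta)\ge3$ points. So $m^\star\in\widehat{\mathcal M}_n$, and
$$(1-L\theta)R_{\widehat m}\le\operatorname{crit}(\widehat m)\le\operatorname{crit}(m^\star)\le(2\eta-1+L\theta)R_\star. \tag{10}$$
In particular $R_{\widehat m}\le2\eta R_\star$. Hence Prop. 1(ii) and (10) give $\ell(\widehat s_{\widehat m})\le(2\eta-1+L\theta)R_\star$. Finally, $\inf_m\ell(\widehat s_m)\ge(1-L\theta)R_\star$ by Prop. 1(i). This proves (a). The case of $\operatorname{pen}^E$ is in Sect. B.5.

**Part (b).** By (Ap) and (P2),
$$R_\star\le R_{m_0}\le L\big(n^{-\beta_2/2}+n^{-1/2}\big).$$
By (Ap) and (An), for every $m$,
$$nR_m\ge C_{\mathrm b}^-nD_m^{-\beta_1}+\sigma_{\min}^2D_m\ge\min\{C_{\mathrm b}^-,\sigma_{\min}^2\}\,n^{1/(1+\beta_1)} .$$
Thus $\theta\le L\sqrt{\ln n}\;n^{-\delta_0}$, and (a) implies (4) for $n$ larger than some constant $n_0$. Taking $K\ge n_0^2$ covers the other values of $n$. Since $\ell(\widehat s_{\widehat m})\le4A^2$ always, (5) follows once $K$ is replaced by $4K$. ∎

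### B.3. Expectations (proof of Prop. 2)

Let $Q_j=\overline n^{-1}\sum_{i\notin B_j}\delta_{(X_i,Y_i)}$ and $\Delta_{\lambda j}=\widehat\beta_\lambda^{(-j)}-\widehat\beta_\lambda$. Pythagoras' theorem, applied to $P_n$ and to $Q_j$, gives
$$P_n\gamma(\widehat s_m^{(-j)})=P_n\gamma(\widehat s_m)+\sum_\lambda\frac{N_\lambda}n\Delta_{\lambda j}^2,\qquad Q_j\gamma(\widehat s_m^{(-j)})=Q_j\gamma(\widehat s_m)-\sum_\lambda\frac{M_{\lambda j}}{\overline n}\Delta_{\lambda j}^2 .$$
Subtract and average over $j$. Since $V^{-1}\sum_jQ_j=P_n$, we obtain (2).

Next,
$$\Delta_{\lambda j}=\sum_{i:X_i\in I_\lambda}\Big(\frac{\mathbf 1_{i\notin B_j}}{M_{\lambda j}}-\frac1{N_\lambda}\Big)\xi_i ,$$
and the squares of these coefficients add up to $1/M_{\lambda j}-1/N_\lambda=N_{\lambda j}/(N_\lambda M_{\lambda j})$. So the inner sum of (2) has the form $G_\lambda$ of Lemma 3, with
$$w_\lambda=\sum_j\Big(\frac{V-1}VN_\lambda+M_{\lambda j}\Big)\frac{N_{\lambda j}}{N_\lambda M_{\lambda j}}=1+\frac{V-1}V\sum_j\frac{N_{\lambda j}}{M_{\lambda j}} .$$
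Its conditional expectation is $w_\lambda\sigma_\lambda^2$.

The function $y\mapsto y/(1-y)$ is convex on $[0,1)$, and the numbers $N_{\lambda j}/N_\lambda$ have mean $1/V$. Hence $\sum_jN_{\lambda j}/M_{\lambda j}\ge V/(V-1)$, that is, $w_\lambda\ge2$. On the other hand, by (1),
$$w_\lambda-1\le\max_j\frac{(V-1)N_\lambda}{VM_{\lambda j}}\le\max_j\frac{M_{\lambda j}+1}{M_{\lambda j}}\le1+\frac3{N_\lambda}. \qquad ∎$$

### B.4. Concentration results

**Lemma 4.** *Let $h(r)=L_0(\sqrt{xr}+xr)$, for a suitable constant $L_0$. With probability at least $1-Ln^{-2}$, the following hold for all $m$ with $D_m\le n$:*

*(a) $|N_\lambda/(np_\lambda)-1|\le h(R_m)$ for every $\lambda\in\Lambda_m$;*

*(b) $|\overline\delta(m)|\le L\theta R_m$;*

*(c) $|p_2(m)-v_m|\le L\theta R_m$, if no cell is empty;*

*(d) $|\operatorname{pen}^W(m)-\mathbb E^\Lambda[\operatorname{pen}^W(m)]|\le L\theta R_m$, if $m\in\widehat{\mathcal M}_n$.*

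*Proof.* All the inequalities of App. A are used with $u=x$.

Bernstein's inequality gives $|N_\lambda-np_\lambda|\le\sqrt{2np_\lambda x}+x/3$. By (Ar) and (7), $1/(np_\lambda)\le LR_m$. This proves (a).

For (b), use (6) with $t=s_m$. For (c) and (d), apply Lemma 3 given the labels and the blocks, first to
$$np_2(m)=\sum_\lambda\Big(N_\lambda^{-1/2}\sum_{i:X_i\in I_\lambda}\xi_i\Big)^2,$$
for which $w_\lambda=1$ and the mean is $nv_m$. Then apply it to $n\operatorname{pen}^W(m)/\overline C$, for which $w_\lambda\le3$ by Sect. B.3. By (7), the deviations in (b), (c) and (d) are all at most
$$L\Big(\sqrt{\frac{R_mx}n}+\frac xn\Big)\le L\theta R_m .$$
The total failure probability is at most $2(n+3)e^{-x}\operatorname{Card}\mathcal M_n\le Ln^{-2}$. ∎

**Proof of Prop. 1.** Only items (a) and (c) of Lemma 4 are needed, and they do not involve the penalty. By (7), $h(aR_\star)\le L\theta\le1/2$ and $aR_\star\le\sigma_{\min}^2$. A model with $D_m>n$ has an empty cell and satisfies $R_m>aR_\star$, so we may assume $D_m\le n$.

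(i) We may assume that no cell is empty. Each term of $p_1(m)$ is the corresponding term of $p_2(m)$ multiplied by $np_\lambda/N_\lambda$. Therefore
$$\ell(\widehat s_m)\ge\frac{b_m+p_2(m)}{1+h(R_m)}\ge(1-L\theta)\frac{R_m}{1+h(R_m)} .$$
The function $r\mapsto r/(1+h(r))$ is increasing, because its reciprocal is $1/r+L_0\sqrt{x/r}+L_0x$. We may thus replace $R_m$ by $r=\min\{R_m,aR_\star\}$ on the right-hand side. Since $h(r)\le L\theta$, (i) follows.

(ii) Now $h(R_m)\le L\theta\le1/2$, so that $N_\lambda\ge np_\lambda/2\ge1/(LR_m)\ge1/(L\theta)$. No cell is empty, and the same termwise comparison gives
$$\ell(\widehat s_m)\le\frac{b_m+p_2(m)}{1-h(R_m)}\le(1+L\theta)R_m. \qquad ∎$$

### B.5. The second normalization

We prove Thm. 2(a) for $\operatorname{pen}^E$. Here $L$ may depend on $V$. Enlarging $L$ if necessary, we may assume that $n$ is large.

**The two penalties are close.** Let $m\in\widehat{\mathcal M}_n$ and put
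$$T_j=\sum_{i\notin B_j}\big(Y_i-\widehat s_m^{(-j)}(X_i)\big)^2,\qquad \mu=\frac1n\sum_\lambda N_\lambda\sigma_\lambda^2\le A^2 .$$
Since $\sum_j(n_j-\overline n)=0$,
$$\operatorname{pen}^E(m)-\operatorname{pen}^W(m)=\frac CV\sum_j\frac{n_j-\overline n}{\overline n}\Big(\frac{T_j}{n_j}-\mu\Big).$$
Summing (1) over the cells gives $n_j\ge n/3$ and $|n_j-\overline n|\le D_m$. Also $\mathbb E^\Lambda T_j=\sum_\lambda(M_{\lambda j}-1)\sigma_\lambda^2$. Thus (1) yields $|\mathbb E^\Lambda T_j-\overline n\mu|\le2A^2D_m$, and so $|\mathbb E^\Lambda T_j-n_j\mu|\le3A^2D_m$.

The variable $T_j$ is the minimum of $\sum_{i\notin B_j}(Y_i-t(X_i))^2$ over $t\in S_m$ with $|t|\le A$. Given the labels and the blocks, it therefore has bounded differences $4A^2$. Hence, with probability at least $1-Ln^{-2}$, we have $|T_j-\mathbb E^\Lambda T_j|\le L\sqrt{nx}$ for all $j$ and all $m\in\widehat{\mathcal M}_n$. By (7), on this event and for some constant $L_1$,
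$$|\operatorname{pen}^E(m)-\operatorname{pen}^W(m)|\le L\frac{D_m}n\Big(\frac{D_m}n+\sqrt{\frac xn}\Big)\le L_1\Big(\frac{D_m}n+\theta\Big)R_m. \tag{11}$$

**Very large models have an empty cell.** Let $\tau=1/(4L_1)$ and suppose $D_m>\tau n\ge2$. By convexity, the number of empty cells has expectation
$$\sum_\lambda(1-p_\lambda)^n\ge D_m(1-1/D_m)^n\ge\tau e^{-2/\tau}n .$$
Changing one $X_i$ changes this number by at most $1$. So it vanishes with probability at most $2\exp(-2\tau^2e^{-4/\tau}n)\le e^{-x}$. Hence, with probability at least $1-Ln^{-2}$, every $m\in\widehat{\mathcal M}_n$ satisfies $D_m\le\tau n$.

**Conclusion.** Intersect these two events with that of Lemma 4. For $\operatorname{pen}^E$, the bounds (9) hold up to the additional error (11). Since $D_{m^\star}/n\le L\theta$ by (7), the upper bound on $\operatorname{crit}(m^\star)$ in (10) still holds. Since $D_{\widehat m}\le\tau n$, we have $\operatorname{crit}(\widehat m)\ge R_{\widehat m}/2$. It follows that $R_{\widehat m}\le LR_\star$, and so $D_{\widehat m}/n\le L\theta$. The error (11) at $\widehat m$ is then at most $L\theta R_{\widehat m}$. All of (10) holds again, and the proof ends as in Sect. B.2. ∎

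### B.6. Proof of Thm. 1

Constants may depend on $(\sigma,A,V)$, and we may assume that $n$ is large. For $r>0$, put
$$F_r(D)=\frac1{12D^2}+\frac{r\sigma^2D}n,\qquad d_r=\Big(\frac n{6r\sigma^2}\Big)^{1/3},\qquad F_r^\star=F_r(d_r).$$
Then, for $y>0$,
$$\frac{F_r(yd_r)}{F_r^\star}=\frac{y^{-2}+2y}3=1+\frac{(y-1)^2(2y+1)}{3y^2}. \tag{12}$$

Here $b_m=1/(12m^2)$ and $\sigma_\lambda^2=\sigma^2+b_m$. So, uniformly in $m\le n$, we have $R_m=F_1(m)+O(1/n)$. The same risk for a training sample of size $n_j=n/\rho+O(1)$ is $F_\rho(m)+O(1/n)$. For all these samples, $R_\star\asymp n^{-2/3}$ and $\theta\asymp\sqrt{\ln n}\,n^{-1/6}$. The terms $O(1/n)$ and the rounding of $d_r$ thus cause relative errors $O(\theta)$.

Apply Prop. 1 with $a=2$ to each training sample. With probability at least $1-Ln^{-2}$, for all $j$ and $m$,
$$\ell(\widehat s_m^{(-j)})\ge(1-L\theta)\min\{F_\rho(m),2F_\rho^\star\},\qquad \ell\big(\widehat s_{\lceil d_\rho\rceil}^{(-j)}\big)\le(1+L\theta)F_\rho^\star .$$
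Next apply (6) to the block $B_j$ with $u=x$, given the other data. The losses above are at least $R_\star/L$. So, outside a further event of probability $Ln^{-2}$, for all $j,m$ such that $\widehat s_m^{(-j)}$ is defined,
$$P_n^{(j)}\big(\gamma(\widehat s_m^{(-j)})-\gamma(s)\big)=(1+O(\theta))\,\ell(\widehat s_m^{(-j)}).$$

Average over $j$ and compare $\widehat m_{\mathrm{VFCV}}$ with $\lceil d_\rho\rceil$. This gives $F_\rho(\widehat m_{\mathrm{VFCV}})\le(1+L\theta)F_\rho^\star$. By (12), $\widehat m_{\mathrm{VFCV}}=(1+O(\sqrt\theta))\,d_\rho$. Since $d_\rho=\rho^{-1/3}d_1$, a second use of (12) gives
$$\frac{R_{\widehat m_{\mathrm{VFCV}}}}{R_\star}=\frac{\rho^{2/3}+2\rho^{-1/3}}3+O(\sqrt\theta)<2 .$$
Finally, Prop. 1 with $a=2$, applied to the full sample, shows that the ratio of losses equals this ratio of risks up to a factor $1+O(\theta)$. ∎
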